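\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\X{\mathbf X}
\newcommand\bR{{\mathbb R}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\tr{\mathop{\mathrm{tr}}\nolimits}
\newcommand\var{\mathop{\mathrm{Var}}\nolimits}
\newcommand\cD{{\mathcal D}}
\newcommand\eps{\varepsilon}
\newcommand\pf[1]{\par\medskip\noindent{\bf Proof of #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large Optimal lower bounds on the smallest eigenvalue\\ of a sample covariance matrix
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, up to a vanishing error, the smallest eigenvalue of the sample covariance matrix of an isotropic random vector whose squared one-dimensional marginals are uniformly integrable. We also find the optimal constants in lower bounds under a moment condition of any order above two. If the fourth moments are at most $L$, the optimal bound in dimension $p$ with $n$ observations is $(1-\sqrt{Lp/(3n)})_+^2$. It holds in the finite-sample form of Gordon's inequality.
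\end{abstract}

\begin{center}
{\bf Keywords:} Covariance matrices; Smallest eigenvalue; Heavy tails; Bai--Yin law.
\end{center}

\section{Introduction}
The accuracy of least squares with a random design depends on how far the sample covariance matrix is from being singular (see \cite{O}). Let $X_p$ be an isotropic random vector in $\bR^p$, that is, $\e X_pX_p^\top=I_p$. Let $X_{p1},\ldots,X_{pn}$, $n\geqslant p$, be its independent copies, and let $\X_{pn}$ be the matrix with these columns. We study the smallest eigenvalue $\lambda_p(S_{pn})$ of
\[S_{pn}=n^{-1}\X_{pn}\X_{pn}^\top .\]

Suppose that $\e|(X_p,v)|^{2+\alpha}\leqslant L$ for all unit vectors $v$, and put $y=p/n$. Building on \cite{SV}, Yaskov \cite{Y14} proved that, up to a random term with a Gaussian lower tail, $\lambda_p(S_{pn})\geqslant1-4\sqrt{Ly}$ for $\alpha=2$. For $\alpha<2$ he obtained the bound $1-9L^{2/(2+\alpha)}y^{\alpha/(2+\alpha)}$. Related estimates are given in \cite{KM,O,Y15,T25,T26}. They identify the dependence on $y$ up to constant factors. The Gaussian comparison theorems of Tropp \cite{T25,T26} also give the correct first-order term $1-2\sqrt y$ for Gaussian and Rademacher vectors. The exact limit $(1-\sqrt y)^2$ is known for i.i.d.\ coordinates \cite{BY,Ti} and, more generally, when quadratic forms in $X_p$ concentrate \cite{CT,Y16}.

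In this paper we find the limiting value of $\lambda_p(S_{pn})$ with no concentration assumption. We also obtain the best possible constants in the above bounds, for the whole range of $y$.

\section{Main results}
Below, $\|\cdot\|$ is the Euclidean or the operator norm, $x_+=\max\{x,0\}$, and suprema over $v$ run over unit vectors in $\bR^p$. As in \cite{Y14}, let
\[C_p(a)=\sup_v\e(X_p,v)^2\min\{(X_p,v)^2,a\},\qquad L_p(\alpha)=\sup_v\e|(X_p,v)|^{2+\alpha}\]
for $a,\alpha>0$. Let also $H_p(a)=\sup_v\e(X_p,v)^2\log(1+(X_p,v)^2/a)$. For a positive definite $p\times p$ matrix $B$ (we write $B\succ0$), put
\[\Sigma_p(B)=\e\frac{X_pX_p^\top}{1+X_p^\top BX_p},\qquad \Lambda_{pn}(B)=\lambda_p\big(\Sigma_p(B)-(nB)^{-1}\big),\qquad\Lambda_{pn}=\sup_{B\succ0}\Lambda_{pn}(B).\]
Clearly, $0\leqslant\Lambda_{pn}\leqslant1$. This is a variational expression of Lehner's type \cite{Le}. Parmaks\i z and van Handel \cite{PH} proved a formula of the same form for the lower edge of matrix-valued free Poisson operators. The first two theorems compare $\lambda_p(S_{pn})$ with $\Lambda_{pn}$ from both sides.

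\begin{theorem}\label{t1}
Let $\e X_pX_p^\top\preceq I_p$. For all $B\succ0$, $a\geqslant2$ and $b,t>0$, with probability at least $1-e^{-t^2/2}$,
\[\lambda_p(S_{pn})\geqslant\Lambda_{pn}(B)-\frac{a^2}{n}\Big(\tr B+\frac2b\Big)-\frac{2C_p(b)}{b}-\frac{bH_p(a)}{a}-\frac{1+\log n}{n}-t\sqrt{\frac{2C_p(b)}{n}}.\]
\end{theorem}

\begin{theorem}\label{t2}
If $X_p$ is isotropic and $w=C_p(n)/n$, then
\[\e\min\{\lambda_p(S_{pn}),2\}\leqslant\Lambda_{pn}+31w^{1/8}\quad\text{and}\quad\var\min\{\lambda_p(S_{pn}),2\}\leqslant4w.\]
\end{theorem}

Let $\mu_\alpha=\e|\xi|^{2+\alpha}$ for a standard normal $\xi$. Put
\[r=1+\frac\alpha2,\qquad\gamma=\mu_\alpha^{1/r},\qquad d_\alpha=\frac{\alpha r}{r-\gamma},\qquad\kappa_p(\alpha)=\Big(\frac{L_p(\alpha)}{\mu_\alpha}\Big)^{2/\alpha}.\]
We show in Lemma \ref{l4} that $\gamma<r$. Note that $\kappa_p(2)=L_p(2)/3$ and $d_2=4(2+\sqrt3)<15$.

\begin{theorem}\label{t3}
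Let $X_p$ be isotropic and $L=L_p(2)<\infty$. For every $t>0$, with probability at least $1-e^{-t^2/2}$,
\[\sqrt{\lambda_p(\X_{pn}\X_{pn}^\top)}\geqslant\sqrt n-\sqrt{L(p+15)/3}-\min\{L,3\sqrt L\,(p+15)^{1/6}\}-2-t\sqrt L.\]
If $L_p(\alpha)<\infty$ for some $\alpha\geqslant2$, then, with probability at least $1-e^{-t^2/2}$,
\[\sqrt{\lambda_p(\X_{pn}\X_{pn}^\top)}\geqslant\sqrt n-\sqrt{\kappa_p(\alpha)(p+d_\alpha)}-L-2-t\sqrt L.\]
\end{theorem}

For Gaussian vectors, Gordon's inequality gives $\sqrt n-\sqrt p-t$ with the same probability \cite[Theorem II.13]{DS}. By Theorem \ref{t3}, this estimate holds for every isotropic vector with $L_p(2)\leqslant3$, up to an additive constant and a factor $\sqrt3$ in front of $t$.

The next proposition bounds $\Lambda_{pn}$ in terms of $L_p(\alpha)$. Define the continuous non-increasing function
\[\ell_\alpha(s)=\begin{cases}(1-s)_+^2,&s\geqslant1-\alpha/2,\\[2pt]
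1-(1+\alpha/2)(1-\alpha/2)^{(2-\alpha)/(2+\alpha)}\,s^{2\alpha/(2+\alpha)},&0\leqslant s<1-\alpha/2.\end{cases}\]

\begin{proposition}\label{p1}
Let $X_p$ be isotropic, $\alpha>0$, $\kappa=\kappa_p(\alpha)$ and $s=\sqrt{\kappa(p+d_\alpha)/n}<1$. Then there is $B\succ0$ with
\[\Lambda_{pn}(B)\geqslant\ell_\alpha(s)\quad\text{and}\quad\tr B\leqslant\frac{M_\alpha s^{2/r}}{\kappa(1-s)},\]
where $M_\alpha$ depends only on $\alpha$.
\end{proposition}

\section{Applications}
In this section all vectors are isotropic. The squared marginals $(X_p,v)^2$ are uniformly integrable if and only if
\begin{equation}\label{UI}
\lim_{b\to\infty}\sup_pC_p(b)/b=0.
\end{equation}
This holds, for example, if $\sup_pL_p(\alpha)<\infty$ for some $\alpha>0$.

\begin{corollary}\label{c1}
Under \eqref{UI}, $\lambda_p(S_{pn})-\Lambda_{pn}\to0$ in probability as $n\to\infty$, for any $p=p(n)\leqslant n$.
\end{corollary}

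Condition \eqref{UI} cannot be dropped. Let $X_p$ be uniform on the vectors $\pm\sqrt p\,e_i$, $1\leqslant i\leqslant p$, and let $p/n\to y\in(0,1)$. Scalar matrices $B$ give $\Lambda_{pn}\geqslant(1-\sqrt{p/n})^2$, while $S_{pn}$ is singular with probability tending to one.

Chafa\"\i{} and Tikhomirov \cite[Theorem 1.5]{CT} derived the Bai--Yin lower bound from \eqref{UI} and a tail estimate for $\|PX_p\|^2$ that is uniform over all orthogonal projections $P$. The next corollary shows that the single projection $P=I_p$ suffices, and that the resulting condition is necessary.

\begin{corollary}\label{c2}
Let \eqref{UI} hold and $p/n\to y\in(0,1)$ as $n\to\infty$. Then $\lambda_p(S_{pn})\to(1-\sqrt y)^2$ in probability if and only if $\|X_p\|^2/p\to1$ in probability.
\end{corollary}

We turn to moment conditions. The case $\alpha\geqslant2$ is covered by Theorem \ref{t3}.

\begin{corollary}\label{c3}
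Let $\alpha\in(0,2)$, $L_p(\alpha)<\infty$ and $s=\sqrt{\kappa_p(\alpha)(p+d_\alpha)/n}$. With probability at least $1-e^{-\sqrt p/2}$,
\[\lambda_p(S_{pn})\geqslant\ell_\alpha(s)-M'_\alpha\,s^{2\alpha/(2+\alpha)}p^{-\alpha/8},\]
where $M'_\alpha$ depends only on $\alpha$.
\end{corollary}

Thus, for large $p$ and small $s$, the constant $9$ in \cite[Corollary 3.1]{Y14} is replaced by
\[(1+\alpha/2)(1-\alpha/2)^{(2-\alpha)/(2+\alpha)}\mu_\alpha^{-2/(2+\alpha)},\]
which is about $0.87$ for $\alpha=1$. For $\alpha=2$, Theorem \ref{t3} replaces $1-4\sqrt{Ly}$ by $(1-\sqrt{Ly/3})_+^2$.

The last corollary shows that these bounds are optimal. For $\kappa\geqslant1$ and $y\in(0,1)$, let $\lambda^*_\alpha(\kappa,y)$ be the supremum of all $\lambda$ such that $\p(\lambda_p(S_{pn})\geqslant\lambda)\to1$ whenever $\kappa_p(\alpha)\leqslant\kappa$ for all $p$, $n\to\infty$ and $p/n\to y$.

\begin{corollary}\label{c4}
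Let $\alpha>0$ and $s=\sqrt{\kappa y}$. Then $\lambda_\alpha^*(\kappa,y)\geqslant\ell_\alpha(s)$. If $s\geqslant1-\alpha/2$, in particular if $\alpha\geqslant2$, then
\[\lambda^*_\alpha(\kappa,y)=(1-\sqrt{\kappa y})_+^2.\]
For fixed $s\in(0,1-\alpha/2)$, we have $\lambda^*_\alpha(\kappa,s^2/\kappa)\to\ell_\alpha(s)$ as $\kappa\to\infty$.
\end{corollary}

\begin{remark}{\normalfont
For every $\alpha>0$, therefore, $\ell_\alpha$ is the largest function of $s$ that is a valid asymptotic bound, and $\kappa y<1$ is the exact condition for a positive bound. We do not find $\lambda_\alpha^*(\kappa,y)$ for a fixed $\kappa$ when $s<1-\alpha/2$. Nor do we improve the bound of \cite{Y14} in terms of $\inf_v\e|(X_p,v)|$, which needs no uniform integrability.}
\end{remark}

\section{Proofs}
We write $X$, $X_k$, $I$ for $X_p$, $X_{pk}$, $I_p$, and let $X'$ be an independent copy of $X$. Put $A_k=\sum_{j\leqslant k}X_jX_j^\top$. Let $\cD$ be the set of positive semidefinite matrices with unit trace. By the spectral theorem and Jensen's inequality,
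\begin{equation}\label{jen}
\e\phi(X^\top\rho X)\leqslant\sup_v\e\phi((X,v)^2)\quad\text{for $\rho\in\cD$ and convex $\phi$.}
\end{equation}

As in \cite{BSS,SV,Y14}, we add the columns one at a time. In place of a scalar barrier we follow a smoothed form of $\Lambda_{pn}$, which combines the columns already added with a deterministic substitute for the remaining ones. Potentials built from Lehner's formula, a density matrix and a trace penalty were used in discrepancy theory by Kathuria \cite{Ka} and by Ezeunala and Jiang \cite{EJ}. Free models for the edges of random matrices are developed in \cite{BBH,BH}. The smoothing used here depends on the law of $X$, and this is what keeps the factor $\log p$ out of our estimates.

We use two choices of functions $g$ and $\omega$ on $[0,\infty)$, with a parameter $\theta>0$.
\begin{itemize}
\item[(I)] $g(z)=1/(1+z)$ and $\omega(u)=\theta^{-1}u\log(1+u/a)$. Here $\e XX^\top\preceq I$ and $H_p(a)<\infty$.
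\item[(II)] $g(z)=2c-c^2(1+z)$, $c\in(0,1]$, and $\omega(u)=u^2/(2\theta)$. Here $X$ is isotropic and $L=L_p(2)<\infty$.
\end{itemize}
In both cases $g$ is convex and decreasing, $g(z)\leqslant1/(1+z)$, and $\omega$ is convex. Put
\[G(B)=\e g(X^\top BX)XX^\top,\qquad W=\sup_v\e\omega((X,v)^2).\]
For $\delta,\eps>0$, symmetric matrices $M,A$ and $m=0,\ldots,n$, define
\begin{align*}
\Phi(M)&=\min_{\rho\in\cD}\big\{\tr\rho M+\e\omega(X^\top\rho X)+\delta\tr\rho^2\big\},\\
F_m(A)&=\sup_{B\succ0}\big\{\Phi(A+mG(B)-B^{-1})-\eps\tr B\big\}.
\end{align*}
The function $\Phi$ is increasing in the positive semidefinite order, and $\lambda_p(M)\leqslant\Phi(M)\leqslant\lambda_p(M)+W+\delta$. Hence, for every $B\succ0$,
\begin{equation}\label{ends}
F_n(0)\geqslant\lambda_p(nG(B)-B^{-1})-\eps\tr B,\qquad F_0(A_n)\leqslant\lambda_p(A_n)+W+\delta.
\end{equation}
We will show that $F_{n-k}(A_k)$ is almost a submartingale. The loss in one step is expressed through
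\[J(h,u)=\sup_{u'\geqslant0}\{h(u-u')-D(u',u)\},\qquad D(u',u)=\omega(u')-\omega(u)-\omega'(u)(u'-u).\]
The main step is the following lemma.

\begin{lemma}\label{l1}
Let $A$ be symmetric and $1\leqslant m\leqslant n$. There are $B\succ0$ and $\rho\in\cD$ such that the functions
\[\psi(x)=x^\top\rho x,\qquad k(x)=-g'(x^\top Bx),\qquad f(x)=g(x^\top Bx)_+\]
satisfy
\begin{equation}\label{stat}
\rho=m\,\e k(X)\psi(X)BXX^\top B+\eps B^2.
\end{equation}
Moreover, there is a function $\eta$ with $0\leqslant\eta\leqslant f\psi$ such that, for all $x\in\bR^p$,
\begin{equation}\label{step}
F_{m-1}(A+xx^\top)-F_m(A)\geqslant\eta(x)-\e\eta(X)-\Delta.
\end{equation}
Here, with $h(x,x')=(m-1)f(x)k(x')(x^\top Bx')^2$,
\[\Delta=g(0)/m+\e J(-f(X),\psi(X))+\e J(h(X',X),\psi(X)).\]
\end{lemma}

The next two lemmata bound $\Delta$ and sum up the steps. The last one constructs the matrix $B$ to be used in \eqref{ends}. All four are proved in the Appendix.

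\begin{lemma}\label{l2}
In case {\rm(I)} with $\eps=a^2$ and $\theta=a/(bn)\leqslant1/4$,
\[\Delta\leqslant1/m+\theta(1+a)+C_p(b)/b.\]
In case {\rm(II)},
\[\Delta\leqslant2c/m+2\theta c^2(1+\tau),\qquad\tau=L\min\{1,nc^2/\eps\}.\]
\end{lemma}

\begin{lemma}\label{l3}
Let $\sigma,\Delta_1,\ldots,\Delta_n>0$. Suppose that, for all $\delta$, $A$ and $m$, inequality \eqref{step} holds with $\Delta=\Delta_m$ and some $\eta\geqslant0$ such that $\e\eta(X)^2\leqslant\sigma^2$. Then, for all $B\succ0$ and $t>0$, with probability at least $1-e^{-t^2/2}$,
\[\lambda_p(S_{pn})\geqslant\lambda_p\big(G(B)-(nB)^{-1}\big)-\frac1n\Big(\eps\tr B+W+\sum_{m=1}^n\Delta_m\Big)-\frac{t\sigma}{\sqrt n}.\]
\end{lemma}

\begin{lemma}\label{l4}
For all $\alpha>0$ we have $\gamma<r$. Let $X$ be isotropic, $\kappa=\kappa_p(\alpha)<\infty$ and $s=\sqrt{\kappa(p+d_\alpha)/n}$. For every $u>0$, there is $B\succ0$ with $\tr B\leqslant u/\kappa$ and
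\[(nB)^{-1}=\frac{s^2}{(r-1)u}\Big(rI-\e(X^\top BX/u)^{r-1}XX^\top\Big).\]
\end{lemma}

\pf{Theorem \ref{t1}}
Put $\eps=a^2$ and $\theta=a/(bn)$. We may assume that $H_p(a)<\infty$, $C_p(b)>0$ and $\theta\leqslant1/4$, since otherwise the claimed bound is negative. We use case (I), where $G=\Sigma_p$ and $W=bnH_p(a)/a$.

Replace $\eta$ in Lemma \ref{l1} by $\min\{\eta,b\}$. Since $\eta\leqslant\psi$, \eqref{jen} shows that \eqref{step} remains true if $\Delta$ is increased by
\[\e(\psi(X)-b)_+\leqslant C_p(b)/b.\]
The function $\phi(u)=bu^2/(b+u)$ is convex, and $\min\{u,b\}^2\leqslant2\phi(u)\leqslant2u\min\{u,b\}$. So $\e\min\{\eta(X),b\}^2\leqslant2C_p(b)$. By Lemma \ref{l2}, we can apply Lemma \ref{l3} with
\[\sigma^2=2C_p(b),\qquad\Delta_m=\frac1m+\frac{2a^2}{bn}+\frac{2C_p(b)}{b}.\]
It remains to note that $\sum_{m\leqslant n}1/m\leqslant1+\log n$.

\pf{Theorem \ref{t2}}
Fix $\delta\in(0,1]$ and put
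\[z_k=\min\{\lambda_p(A_k/n),2\}-\delta,\qquad R_k=(A_k/n-z_kI)^{-1},\qquad\tilde R_k=(A_k/n-z_{k-1}I)^{-1}.\]
Then $0\prec R_k\preceq I/\delta$, $0\prec\tilde R_k\preceq R_{k-1}$, and
\begin{equation}\label{res}
R_k-\tilde R_k=(z_k-z_{k-1})\tilde R_kR_k,\qquad R_{k-1}-\tilde R_k=\frac{R_{k-1}X_kX_k^\top R_{k-1}}{n+X_k^\top R_{k-1}X_k}.
\end{equation}
For a unit vector $v$ independent of $X_k$, we have $\e\min\{1,(X_k,v)^2/n\}^2\leqslant w/n$. If $v$ is a bottom eigenvector of $A_{k-1}$, then $0\leqslant z_k-z_{k-1}\leqslant\min\{2,(X_k,v)^2/n\}$. For a fixed unit vector $e$ and $v=R_{k-1}e/\|R_{k-1}e\|$,
\[0\leqslant e^\top(R_{k-1}-\tilde R_k)e\leqslant\delta^{-2}\min\{1,(X_k,v)^2/n\}.\]
Together with \eqref{res}, these bounds give
\begin{equation}\label{inc}
\e(z_k-z_{k-1})^2\leqslant4w/n,\qquad\e\big(e^\top(R_k-R_{k-1})e\big)^2\leqslant9\delta^{-4}w/n.
\end{equation}
By symmetry and the Efron--Stein inequality, $\var z_k\leqslant4w$ and $\var e^\top R_ke\leqslant9\delta^{-4}w$ for $k\leqslant n$. This proves the second claim.

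Now write $X=X_n$, $R=R_{n-1}$, $\bar R=\e R$, $\bar z=\e z_n$, $V=X^\top RX/n$ and $\bar V=X^\top\bar RX/n$. Since inversion is operator convex and $z_{n-1}\geqslant-1$, we have $\bar R\succeq I/2$. By symmetry in $X_1,\ldots,X_n$,
\begin{equation}\label{dyson}
\e XX^\top R_n=\e S_{pn}R_n=I+\e z_nR_n.
\end{equation}
We make three replacements in \eqref{dyson}. Let $e,e'$ be fixed unit vectors.

First, by \eqref{inc} and $|\bar z|\leqslant2$,
\[\|\e z_nR_n-\bar z\bar R\|\leqslant\delta^{-1}\sqrt{\var z_n}+2\|\e R_n-\bar R\|\leqslant8\delta^{-2}\sqrt w.\]

Second, $\tilde R_nX=RX/(1+V)$, so $\|\tilde R_nX\|^2\leqslant\delta^{-1}nV/(1+V)^2\leqslant n/(4\delta)$. By \eqref{res}, \eqref{inc} and the Cauchy--Schwarz inequality,
\[|\e(e,X)X^\top(R_n-\tilde R_n)e'|\leqslant\tfrac12\delta^{-3/2}\sqrt n\;\e|(e,X)|(z_n-z_{n-1})\leqslant\delta^{-3/2}\sqrt w.\]

Third, $\zeta=(1+V)^{-1}-(1+\bar V)^{-1}$ satisfies $|\zeta|\leqslant|V-\bar V|/(1+\bar V)$. Since $\bar V\geqslant\|X\|^2/(2n)$ and $R$ is independent of $X$, the variance bound gives $\e(\zeta^2|X)\leqslant36\delta^{-4}w$. Thus
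\[|\e(e,X)\zeta X^\top Re'|\leqslant\big(\e(e,X)^2\zeta^2\big)^{1/2}\big(\e(X^\top Re')^2\big)^{1/2}\leqslant6\delta^{-3}\sqrt w.\]

Let $B=\bar R/n$. By independence, $\e XX^\top R/(1+\bar V)=\Sigma_p(B)\bar R$. Hence
\[\|\Sigma_p(B)\bar R-I-\bar z\bar R\|\leqslant15\delta^{-3}\sqrt w.\]
Multiplying by $\bar R^{-1}=(nB)^{-1}$, whose norm is at most $2$, we get $\Lambda_{pn}(B)\geqslant\bar z-30\delta^{-3}\sqrt w$. Take $\delta=w^{1/8}$, which is allowed because $0<w\leqslant1$.

\pf{Theorem \ref{t3}}
Let $\alpha\geqslant2$, and let $\kappa$ and $s$ be as in Lemma \ref{l4}. We use case (II) and take $B$ from that lemma with $u=s/c$. By Young's inequality, $z/u\leqslant(r-2+(z/u)^{r-1})/(r-1)$ for $z\geqslant0$. Since $c^2u=s^2/u=cs$, it follows that
\begin{equation}\label{lin}
G(B)-(nB)^{-1}\succeq\Big(2c-c^2-cs\,\frac{r-2}{r-1}-cs\,\frac r{r-1}\Big)I=(2c-c^2-2cs)I.
\end{equation}
Fix $\nu>0$ and put $\eps=\nu Lnc^2$. Then $\tau=\min\{L,1/\nu\}$ in Lemma \ref{l2}, and $\eps\tr B/n\leqslant\nu Lcs/\kappa$. We have $W=L/(2\theta)$. Since $f\leqslant2c$, \eqref{jen} gives $\e\eta(X)^2\leqslant4c^2L$.

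Apply Lemma \ref{l3} with $\theta=(2c)^{-1}\sqrt{L/(n(1+\tau))}$, and use $1+\log n\leqslant3\sqrt n/2$. With probability at least $1-e^{-t^2/2}$,
\[\lambda_p(S_{pn})\geqslant2c(1-q)-c^2,\qquad q=s+\frac{\nu Ls}{2\kappa}+\frac{\sqrt{L(1+\tau)}+3/2+t\sqrt L}{\sqrt n}.\]
The number $q$ does not depend on $c$. If $q<1$, the choice $c=1-q$ gives $\sqrt{\lambda_p(S_{pn})}\geqslant1-q$. If $q\geqslant1$, this inequality is trivial.

Letting $\nu\to0$ and using $\sqrt{L(1+L)}\leqslant L+1/2$, we obtain the second bound of the theorem. For $\alpha=2$ it yields the first bound with $L$ in place of the minimum. To get the other term of the minimum, take $\alpha=2$ and $\nu=(p+15)^{-1/3}$. Then $\kappa=L/3$ and
\[\sqrt n\,\frac{\nu Ls}{2\kappa}+\sqrt{L(1+\tau)}\leqslant\Big(\frac{\sqrt3}2+\sqrt2\Big)\sqrt L\,(p+15)^{1/6}\leqslant3\sqrt L\,(p+15)^{1/6}.\]

\pf{Proposition \ref{p1}}
For $\alpha\geqslant2$, take $c=1-s$ in \eqref{lin} and note that $\Sigma_p(B)\succeq G(B)$.

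Let $\alpha<2$ and $s_0=2-r$. Suppose first that $s\geqslant s_0$, and put $u=s/(1-s)$. We claim that
\begin{equation}\label{tan}
\frac1{1+z}+\frac{s^2}{(r-1)u}\Big(\frac zu\Big)^{r-1}\geqslant(1-s)\Big(1+\frac s{r-1}\Big),\qquad z\geqslant0.
\end{equation}
Equality holds at $z=u$. The inequality holds at $z=0$, because the right-hand side is at most $1$ for $s\geqslant s_0$. The derivative of the left-hand side has the sign of $\chi(u)-\chi(z)$, where $\chi(z)=z^{2-r}/(1+z)^2$. The function $\chi$ increases up to the point $(2-r)/r<u$ and then decreases. So the left-hand side has its minimum at $0$ or at $u$, which proves \eqref{tan}. For $B$ from Lemma \ref{l4}, we obtain
\[\Lambda_{pn}(B)\geqslant(1-s)\Big(1+\frac s{r-1}\Big)-\frac{rs(1-s)}{r-1}=(1-s)^2.\]

Now let $s<s_0$. Put $u_0=s_0/(r-1)$ and $u=u_0(s/s_0)^{2/r}$, so that $s^2/u^r=s_0^2/u_0^r$. The left-hand side of \eqref{tan} is then the same for $(s,u)$ as for $(s_0,u_0)$, and hence is at least $1$. For $B$ from Lemma \ref{l4},
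\[\Lambda_{pn}(B)\geqslant1-\frac{rs^2}{(r-1)u}=1-rs_0^{2/r-1}s^{2-2/r}=\ell_\alpha(s).\]
In all three cases $\tr B\leqslant u/\kappa$ and $u\leqslant M_\alpha s^{2/r}/(1-s)$.

\pf{Corollary \ref{c1}}
Theorem \ref{t2} and Chebyshev's inequality give the upper bound. For the lower bound, fix $\delta>0$. We may assume that $\Lambda_{pn}>2\delta$ and choose $B$ with $\Lambda_{pn}(B)\geqslant\Lambda_{pn}-\delta$. Then $\delta I+(nB)^{-1}\preceq\Sigma_p(B)\preceq I$. Hence $B\succeq I/n$ and $\delta\tr B\leqslant\tr B\Sigma_p(B)\leqslant1$.

Replace $X$ by $X\mathbf 1(\|X\|\leqslant n)$. This does not increase $S_{pn}$ or $C_p(b)$. It lowers $\Lambda_{pn}(B)$ by at most $1/n$, since $X^\top BX>n$ when $\|X\|>n$. For the new vector, $H_p(a)\leqslant\log(1+n^2)$ for $a\geqslant1$. Apply Theorem \ref{t1} with $a=t=n^{1/4}$ and a fixed $b$ such that $\sup_pC_p(b)/b\leqslant\delta$. We get $\lambda_p(S_{pn})\geqslant\Lambda_{pn}-3\delta-o(1)$ with probability tending to one.

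\pf{Corollary \ref{c2}}
By Corollary \ref{c1}, we may replace $\lambda_p(S_{pn})$ by $\Lambda_{pn}$. Let $B\succ0$, $V=X^\top BX$ and $t=\tr B=\e V$. Since $t\Lambda_{pn}(B)\leqslant\tr B(\Sigma_p(B)-(nB)^{-1})$, we have
\begin{equation}\label{trace}
\Lambda_{pn}(B)\leqslant\frac1t\,\e\frac V{1+V}-\frac p{nt}=\frac1{1+t}-\frac p{nt}-\frac1{t(1+t)^2}\,\e\frac{(V-t)^2}{1+V}.
\end{equation}
The function $1/(1+t)-y/t$ attains its maximum $(1-\sqrt y)^2$ only at $t_*=\sqrt y/(1-\sqrt y)$. Thus $\limsup\Lambda_{pn}\leqslant(1-\sqrt y)^2$. If $B=B_p$ is such that $V\to t_*$ in probability, then \eqref{UI} gives $\|\Sigma_p(B)-I/(1+t_*)\|\to0$, and so
\begin{equation}\label{shell}
\Lambda_{pn}(B)=\frac1{1+t_*}-\frac1{n\lambda_p(B)}+o(1).
\end{equation}
If $\|X\|^2/p\to1$, we apply this to $B=t_*I/p$ and get $\Lambda_{pn}\to(1-\sqrt y)^2$.

Conversely, let $\Lambda_{pn}(B)\to(1-\sqrt y)^2$ for some $B=B_p$. By \eqref{trace}, $t\to t_*$ and $V\to t_*$ in probability. By \eqref{shell}, $p\lambda_p(B)\to t_*$. Hence $\|X\|^2/p\leqslant(1+o(1))V/t_*$, and $(\|X\|^2/p-1)_+\to0$ in probability. The variables $\|X\|^2/p$ have mean $1$ and are uniformly integrable by \eqref{jen} and \eqref{UI}. Therefore they tend to $1$ in $L_1$.

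\pf{Corollary \ref{c3}}
We write $\lesssim$ for inequalities up to a factor depending on $\alpha$. Put $L=L_p(\alpha)\geqslant1$, $\kappa=\kappa_p(\alpha)$ and $E=s^{2-2/r}$. If $1-s<(\alpha/2)p^{-1/4}$, then $\ell_\alpha(s)\leqslant p^{-1/2}\lesssim Ep^{-\alpha/8}$, and there is nothing to prove. Otherwise, apply Theorem \ref{t1} with $B$ from Proposition \ref{p1}, $t=p^{1/4}$ and
\[a=b=2L^{2/\alpha}s^{-2/r}p^{1/4}\geqslant2.\]
We have $\min\{z,1\}\leqslant z^{r-1}$ and $\log(1+z)\leqslant z^{r-1}/(r-1)$. Also, $1\leqslant L^{2/\alpha}\lesssim\kappa$ and $1/n\leqslant s^2/(\kappa p)$. These inequalities give
\begin{gather*}
\frac{C_p(a)}a+H_p(a)\lesssim La^{1-r}\leqslant Ep^{-\alpha/8},\qquad\frac an\lesssim Ep^{-3/4},\qquad\frac{a^2\tr B}n\lesssim\frac{Ep^{-1/2}}{1-s}\lesssim Ep^{-1/4},\\
\frac{1+\log n}n\lesssim n^{1/r-1}\lesssim Ep^{1/r-1},\qquad t\sqrt{\frac{C_p(a)}a\cdot\frac an}\lesssim Ep^{-1/8-\alpha/16}.
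\end{gather*}
Each right-hand side is at most $Ep^{-\alpha/8}$.

\pf{Corollary \ref{c4}}
The lower bound follows from Corollary \ref{c1} and Proposition \ref{p1}. For the upper bounds, take $X=\sqrt{pU}\,\Theta$, where $\Theta$ is uniform on the unit sphere and $U\geqslant0$ is independent of $\Theta$, with $\e U=1$ and $\e U^r=\kappa^{r-1}$. This vector is centred and isotropic. For a standard Gaussian vector $Z$,
\[\mu_\alpha=\e\|Z\|^{2r}\,\e|(\Theta,v)|^{2r}\geqslant p^r\,\e|(\Theta,v)|^{2r},\]
so $\kappa_p(\alpha)\leqslant\kappa$. Since $\e(X^\top BX|U)=U\tr B$, the first inequality in \eqref{trace} and Jensen's inequality bound $\Lambda_{pn}$ by $\sup_{t>0}\{\e U/(1+tU)-p/(nt)\}$.

For $q\in(0,1]$, define $N\geqslant1$ by $1-q+qN^{r-1}=\kappa^{r-1}$. Let $U$ equal $N$ with probability $q/N$, $1$ with probability $1-q$, and $0$ otherwise. By Corollary \ref{c1},
\[\lambda_\alpha^*(\kappa,y)\leqslant1-q+\big(\sqrt q-\sqrt{Ny}\big)_+^2.\]
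For $q=1$ the right-hand side is $(1-s)_+^2$. If $s<s_0=2-r$, take $q=(s/s_0)^{2-2/r}$ and $y=s^2/\kappa$. As $\kappa\to\infty$, we have $Ny\to s^2q^{-1/(r-1)}=s_0^2q$. The right-hand side then tends to $1-qrs_0=\ell_\alpha(s)$.

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{l1}.}
The function minimised in the definition of $\Phi(M)$ is continuous and strictly convex in $\rho$. So the minimiser $\rho$ is unique, and, by Danskin's theorem, $\Phi$ is differentiable at $M$ with gradient $\rho$.

Let $\rho'\in\cD$, $\psi=X^\top\rho X$ and $\psi'=X^\top\rho'X$. The derivative of the minimised function at $\rho$ in the direction $\rho'-\rho$ is non-negative. Hence
\[\tr\rho'M+\e\omega(\psi')+\delta\tr\rho'^2\geqslant\Phi(M)+\e D(\psi',\psi).\]
Let $Y$ be a random variable with $\e|Y|\|X\|^2<\infty$. Adding $\e Y\psi'$ and minimising over $\rho'$, we get
\begin{equation}\label{smooth}
\Phi(M+\e YXX^\top)\geqslant\Phi(M)+\e\big(Y\psi-J(Y,\psi)\big).
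\end{equation}

Since $G(B)\preceq I$, the expression in the definition of $F_m(A)$ is at most a constant minus $\|B^{-1}\|+\eps\tr B$. Thus the supremum is attained at some $B\succ0$. Let $M=A+mG(B)-B^{-1}$, and let $\rho$ be the minimiser for $\Phi(M)$. The map $G$ can be differentiated under the expectation: in case (I), $k(x)\|x\|^2$ is bounded locally uniformly in $B$, and in case (II), $\e\|X\|^4<\infty$. The gradient in $B$ vanishes at the maximiser, that is,
\[-m\,\e k(X)\psi(X)XX^\top+B^{-1}\rho B^{-1}-\eps I=0.\]
This is \eqref{stat}.

Fix $x$. We test $F_{m-1}(A+xx^\top)$ with
\[B_x=(B^{-1}+xx^\top)^{-1}=B-\frac{Bxx^\top B}{1+x^\top Bx}\preceq B-f(x)Bxx^\top B.\]
Since $g$ is convex and decreasing,
\[g(X^\top B_xX)\geqslant g(X^\top BX)+f(x)k(X)(x^\top BX)^2.\]
Also, $G(B)\preceq\e f(X)XX^\top$. Consequently,
\[A+xx^\top+(m-1)G(B_x)-B_x^{-1}\succeq M+\e\big(h(x,X)-f(X)\big)XX^\top,\]
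and $\tr B_x\leqslant\tr B-f(x)\|Bx\|^2$.

The function $J(\cdot,u)$ is convex and non-negative. So $J(h-f,u)\leqslant J(h,u)+J(-f,u)$ for $h,f\geqslant0$, because $h-f$ lies between $-f$ and $h$. Now \eqref{smooth} yields
\[F_{m-1}(A+xx^\top)-F_m(A)\geqslant\eta(x)-\e f(X)\psi(X)-\e J(-f(X),\psi(X)),\]
where
\[\eta(x)=\e\big(h(x,X)\psi(X)-J(h(x,X),\psi(X))\big)+\eps f(x)\|Bx\|^2.\]
By \eqref{stat},
\[(1-1/m)f(x)\psi(x)\leqslant\e h(x,X)\psi(X)+\eps f(x)\|Bx\|^2\leqslant f(x)\psi(x).\]
Since $0\leqslant J(h,u)\leqslant hu$ for $h\geqslant0$, we get $0\leqslant\eta\leqslant f\psi$. Finally, $\e f(X)\psi(X)\leqslant g(0)$, so
\[\e f(X)\psi(X)\leqslant\e\eta(X)+g(0)/m+\e J(h(X',X),\psi(X)).\]
This proves \eqref{step}.

\pf{Lemma \ref{l2}}
Put $\beta(x)=mk(x)\|Bx\|^2$. By \eqref{stat} and its trace,
\begin{equation}\label{beta}
\eps B^2\preceq\rho\preceq I,\qquad\e\beta(X)\psi(X)\leqslant1.
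\end{equation}

{\it Case} (I). Since $\omega''(u)\geqslant1/(\theta(u+a))$, we have
\[D(u',u)\geqslant\frac{(u'-u)^2}{2\theta(\max\{u,u'\}+a)}.\]
For $h\geqslant0$, only $u'\leqslant u$ matter in the definition of $J(h,u)$, and so
\[J(h,u)\leqslant\min\{hu,\theta(u+a)h^2/2\}.\]
For $f\in[0,1]$,
\[J(-f,u)\leqslant\sup_{d\geqslant0}\Big\{d-\frac{d^2}{2\theta(u+a+d)}\Big\}\leqslant\theta(u+a).\]
Indeed, the expression in braces is non-positive for $d\geqslant u+a$, since $\theta\leqslant1/4$. For smaller $d$ it is at most $d-d^2/(4\theta(u+a))$. Hence $\e J(-f(X),\psi(X))\leqslant\theta(1+a)$.

By \eqref{beta}, $\beta\leqslant n\psi/a^2$ and $\|B\|\leqslant1/a$. The second bound gives
\[\beta(x)\leqslant\frac na\cdot\frac{x^\top Bx}{(1+x^\top Bx)^2}\leqslant\frac n{4a}.\]
Therefore $\beta(\psi+a)\leqslant2n\psi/a$. For $X\neq0$, let $U=(X',BX)^2/\|BX\|^2$. Then $h(X',X)\leqslant\beta(X)U$ and
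\[J(h(X',X),\psi(X))\leqslant\beta(X)\psi(X)\,U\min\{1,U/b\}.\]
Integrating first in $X'$ and then using \eqref{beta}, we bound the expectation by $C_p(b)/b$.

{\it Case} (II). Here $k=c^2$, $f\leqslant g(0)\leqslant2c$ and $J(h,u)\leqslant\theta h^2/2$. Put $T(x,x')=mc^2(x^\top Bx')^2$. Then
\[\Delta\leqslant2c/m+2\theta c^2\big(1+\e T(X,X')^2\big),\qquad\e T(X,X')^2\leqslant L\,\e\beta(X)^2.\]
By \eqref{beta}, $\beta\leqslant nc^2\psi/\eps$, and so $\e\beta(X)^2\leqslant nc^2/\eps$.

It remains to prove that $\e\beta(X)^2\leqslant1$, which we do by the Schur test. By isotropy, $\beta(x)=\e T(x,X)$. By \eqref{stat}, $\e T(x,X)\psi(X)\leqslant\psi(x)$, and $\psi(x)>0$ for $x\neq0$. With the convention $0/0=0$, the Cauchy--Schwarz inequality gives $\beta(x)^2\leqslant\psi(x)\,\e[T(x,X)/\psi(X)]$. Since $T$ is symmetric,
\[\e\beta(X')^2\leqslant\e\frac{T(X,X')\psi(X')}{\psi(X)}\leqslant1.\]

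\pf{Lemma \ref{l3}}
We use the exponential bound from \cite[Lemma 4.4]{Y14}. As $\eta\geqslant0$, for $\lambda>0$ we have
\[\e e^{-\lambda\eta(X)}\leqslant1-\lambda\e\eta(X)+\lambda^2\sigma^2/2\leqslant\exp\{-\lambda\e\eta(X)+\lambda^2\sigma^2/2\}.\]
So, for every fixed $A$,
\[\e\exp\big\{-\lambda\big(F_{m-1}(A+XX^\top)-F_m(A)+\Delta_m\big)\big\}\leqslant e^{\lambda^2\sigma^2/2}.\]
The functions $F_m$ are Lipschitz, hence measurable. We apply the last bound conditionally, with $A=A_{n-m}$ for $m=1,\ldots,n$, and then use Markov's inequality with $\lambda=t/(\sigma\sqrt n)$. This gives
\[\p\Big(F_0(A_n)<F_n(0)-\sum_{m=1}^n\Delta_m-t\sigma\sqrt n\Big)\leqslant e^{-t^2/2}.\]
Combine this with \eqref{ends}, and let $\delta\to0$.

\pf{Lemma \ref{l4}}
We have $\gamma^r=2^r\Gamma(r+1/2)/\sqrt\pi$. The function $r\log r-\log\gamma^r$ vanishes at $r=1$. Put $z=1/(2r)\leqslant1/2$. Since $\Gamma'(x)/\Gamma(x)<\log x-1/(2x)$, the derivative of this function exceeds
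\[1-\log2-\log(1+z)+\frac z{1+z}\geqslant1-\log2-\frac{z^2}2>0.\]
Hence $\gamma<r$ for all $r>1$.

Write $\|Y\|_r=(\e|Y|^r)^{1/r}$. Put $K=L_p(\alpha)^{1/r}/\gamma$, so that $K^r=\kappa^{r-1}$, and put $N(B)=\tr B+\alpha\|B\|$. Let $B\succ0$, and let $Z$ be a standard Gaussian vector independent of $X$. Then
\[\mu_\alpha\,\e(X^\top BX)^r=\e|(X,B^{1/2}Z)|^{2r}\leqslant L_p(\alpha)\,\e(Z^\top BZ)^r.\]
For $Y=Z^\top BZ$, Gaussian integration by parts gives
\[\e Y^r=\tr B\;\e Y^{r-1}+\alpha\,\e\|BZ\|^2Y^{r-2}\leqslant N(B)\,\e Y^{r-1}\leqslant N(B)\|Y\|_r^{r-1}.\]
It follows that
\begin{equation}\label{gauss}
\|X^\top BX\|_r\leqslant KN(B).
\end{equation}

Let $Q=ns^2/((r-1)u)$. Define $B_0=0$ and
\[B_{j+1}=Q^{-1}\big(rI-\e(V_j/u)^{r-1}XX^\top\big)^{-1},\qquad V_j=X^\top B_jX.\]
We show by induction that the matrices $B_j$ are well defined and $N(B_j)\leqslant u/\kappa$. If this holds for $j$, then \eqref{gauss} and H\"older's inequality give
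\begin{equation}\label{hold}
\e(V_j/u)^{r-1}Y\leqslant(K/\kappa)^{r-1}\|Y\|_r=\|Y\|_r/K\quad\text{for all }Y\geqslant0.
\end{equation}
For $Y=(X,v)^2$ the right-hand side is at most $\gamma<r$. So $B_{j+1}\succ0$ and $\|B_{j+1}\|\leqslant1/((r-\gamma)Q)$. Next, take $Y=V_{j+1}$ in \eqref{hold} and use \eqref{gauss} again. We obtain
\begin{align*}
p=\tr B_{j+1}B_{j+1}^{-1}&=Q\big(r\tr B_{j+1}-\e(V_j/u)^{r-1}V_{j+1}\big)\\
&\geqslant Q\big((r-1)N(B_{j+1})-\alpha r\|B_{j+1}\|\big)\geqslant(r-1)QN(B_{j+1})-d_\alpha.
\end{align*}
Hence $N(B_{j+1})\leqslant(p+d_\alpha)/((r-1)Q)=u/\kappa$, which completes the induction.

The recursion is monotone in the positive semidefinite order, and $B_1=I/(rQ)\succ B_0$. So the bounded sequence $B_j$ increases to a limit $B\succ0$ with $\tr B\leqslant u/\kappa$. By monotone convergence, $B$ satisfies the required equation.

\begin{thebibliography}{99}
\bibitem{BY} Z.~D. Bai and Y.~Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. {\it Ann. Probab.} 21 (1993), 1275--1294.
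\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. {\it Invent. Math.} 234 (2023), 419--487.
\bibitem{BSS} J. Batson, D.~A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. {\it SIAM J. Comput.} 41 (2012), 1704--1721.
\bibitem{BH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. {\it Geom. Funct. Anal.} 34 (2024), 1734--1838.
\bibitem{CT} D. Chafa\"\i{} and K. Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. {\it Probab. Theory Related Fields} 170 (2018), 847--889; arXiv:1509.02231.
\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol.~I, North-Holland, 2001, 317--366.
\bibitem{EJ} E. Ezeunala and H. Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.
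\bibitem{Ka} T. Kathuria. A walk from free probability to matrix discrepancy, I and II. arXiv:2609.18914, arXiv:2609.18913.
\bibitem{KM} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. {\it Int. Math. Res. Not.} (2015), 12991--13008.
\bibitem{Le} F. Lehner. Computing norms of free operators with matrix coefficients. {\it Amer. J. Math.} 121 (1999), 453--486.
\bibitem{O} R.~I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. {\it Probab. Theory Related Fields} 166 (2016), 1175--1194.
\bibitem{PH} E. Parmaks\i z and R. van Handel. Computing extreme singular values of free operators. arXiv:2510.23987.
\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. {\it Ann. Probab.} 41 (2013), 3081--3111.
\bibitem{Ti} K. Tikhomirov. The limit of the smallest singular value of random matrices with i.i.d.\ entries. {\it Adv. Math.} 284 (2015), 1--20.
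\bibitem{T25} J.~A. Tropp. Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. arXiv:2501.16578.
\bibitem{T26} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.
\bibitem{Y14} P. Yaskov. Lower bounds on the smallest eigenvalue of a sample covariance matrix. {\it Electron. Commun. Probab.} 19 (2014), no.~83, 1--10; arXiv:1409.6188.
\bibitem{Y15} P. Yaskov. Sharp lower bounds on the least singular value of a random matrix without the fourth moment condition. {\it Electron. Commun. Probab.} 20 (2015), 1--9.
\bibitem{Y16} P. Yaskov. Controlling the least eigenvalue of a random Gram matrix. {\it Linear Algebra Appl.} 504 (2016), 108--123.
\end{thebibliography}

\end{document}
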